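\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{typearea}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\from}{\colon}
\newcommand{\R}{\mathbb{R}}

\title[Lifting maps from graphs to a segment]{A short proof of the lifting criterion for maps from graphs to a segment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A.~Gorelov proved that a generic simplicial map from a tree to a segment lifts to an embedding if
  and only if it has no 2-obstructors. We give a short, self-contained proof that applies to every
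  non-degenerate map from a finite graph to a segment. It is a single induction on the vertices and
  uses no cohomology and no theorem of Hanani--Tutte type. It also constructs the lifting in
  quadratic time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A piecewise linear map $f \from P \to Q$ \emph{lifts to an embedding} if there is a piecewise linear
function $h \from P \to \R$ for which $(f,h) \from P \to Q \times \R$ is an embedding. This is
impossible if two points of $P$ can exchange places while remaining distinct and having a common
image at every moment. Such a motion is called a 2-obstructor.

Our subject is the concluding theorem of Gorelov's paper~\cite[Theorem~11]{gorelov}: \emph{a stable
simplicial map from a tree to a path graph lifts to an embedding if and only if it has no
2-obstructors.} Stability is a genericity condition, and all we need to know about it is that a
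stable map collapses no edge. Gorelov's proof converts lifting into approximation by embeddings,
compares two cohomological obstructions, and then applies theorems of Skopenkov~\cite{skop} and of
Fulek and Kyn\v{c}l~\cite{fk}. He suggests that the criterion should hold for all non-degenerate maps
from graphs to a segment.

In other terminology this stronger statement is known, and we are aware of two routes to it. In graph
drawing, it says that transitivity can be omitted from the constraints describing level planarity.
This was asserted by Randerath et al.~\cite{randerath}, but their greedy construction can
fail~\cite{fprs}. Br\"uckner, Rutter and Stumpf~\cite{brs} obtain the statement by passing through
two auxiliary graphs to the strong Hanani--Tutte theorem for monotone drawings, due to Fulek,
Pelsmajer, Schaefer and \v{S}tefankovi\v{c}~\cite{fpss}.

The second route, and the closest to ours, is Hell and Rafiey's characterisation of digraphs with a
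Min-Max ordering~\cite[Theorem~2.1]{hr}.\footnote{Direct all edges along the segment. If there are no
2-obstructors, the resulting digraph is balanced and has no symmetrically invertible pair, so it has
a Min-Max ordering. Two edges crossing in this ordering would span a $K_{2,2}$ over one edge of the
segment, and this gives a 2-obstructor.} They orient the components of the graph of pairs one at a
time, in order of decreasing height, and have to exclude directed cycles of every length. Even for the
balanced digraphs relevant here, this takes three lemmas on such cycles~\cite[Lemmas~3.2--3.4]{hr} and
a further case analysis in which two cycles are spliced together.

We share their basic tool, which is to let a third vertex accompany a moving pair by means of the
mountain climbing lemma. Our Lemmas~\ref{lem:step}--\ref{lem:triangle} are counterparts of
\cite[Lemmas~2.4, 2.5 and Corollary~2.6]{hr}. The simplification lies in what follows them. We orient
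all pairs from the start, so that only cycles of length three matter. We then add the vertices in a
suitable order and repair the cycles through each new vertex. This way of using the earliest bad
triangle is modelled on the triangle lemma for comparability graphs~\cite[Chapter~5]{golumbic} and on
the lexicographic method of Hell and Huang~\cite{hh}.

\subsection{Structure}

In the second section we recall, with a proof, how liftings are described by tournaments on the
fibres. In the third section we prove the following theorem, which contains Gorelov's.

\begin{restated}
  Let $f \from G \to J$ be a non-degenerate simplicial map from a finite graph to a path graph. Then
  $|f|$ lifts to an embedding if and only if $f$ has no 2-obstructors.
\end{restated}

No result from the literature is used in the proofs. We finish with an example explaining the order of
the induction, and with the algorithm that the proof provides.

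\subsection{Conventions}

Simplicial complexes are finite, and a graph is a complex of dimension at most one, not necessarily
connected. Vertical bars around a complex or a map denote geometric realisation. A simplicial map is
\emph{non-degenerate} if it collapses no edge. Walks may repeat vertices and edges.

\section{Tournaments and liftings}

Let $f \from K \to L$ be a non-degenerate simplicial map. By a \emph{pair} we mean an ordered pair
$(x,y)$ of distinct vertices of $K$ with $f(x)=f(y)$. The pairs are the vertices of a graph
$K^{(2)}_f$, in which $(x,y)$ is adjacent to $(x',y')$ when $xx'$ and $yy'$ are edges of $K$. A
\emph{2-obstructor} is a walk in $K^{(2)}_f$ from some pair $(x,y)$ to $(y,x)$.

\begin{definition}[tournament]
  A \emph{tournament} for $f$ is a choice of exactly one of the arrows $x \to y$ and $y \to x$ for
  every two distinct vertices with the same image, such that $x \to y$ implies $x' \to y'$ whenever
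  $(x,y)$ is adjacent to $(x',y')$. A triple $(x,y,z)$ is \emph{cyclic} if $x \to y \to z \to x$.
\end{definition}

To \emph{reverse} a component $C$ of $K^{(2)}_f$ is to reverse the arrow between $x$ and $y$ for every
$(x,y) \in C$. This turns a tournament into a tournament.

The next theorem is known; see~\cite[Theorems~2 and~4]{gorelov} and~\cite[Theorem~5]{mel}. Its second
part is Gorelov's 3-CNF criterion: the assignments of his formula are the tournaments, and its clauses
forbid the cyclic triples.

\begin{theorem}\label{thm:tournaments}
  Let $f \from K \to L$ be a non-degenerate simplicial map.
  \begin{enumerate}
  \item A tournament for $f$ exists if and only if $f$ has no 2-obstructors.
  \item A tournament without cyclic triples exists if and only if $|f|$ lifts to an embedding.
  \end{enumerate}
\end{theorem}

\begin{proof}
  (1) The involution $\tau(x,y)=(y,x)$ permutes the components of $K^{(2)}_f$. A tournament amounts to
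  a set of components that contains $C$ precisely when it does not contain $\tau C$. Such a set exists
  if and only if $C \neq \tau C$ for all $C$, that is, there are no 2-obstructors.

  (2) Given a lifting $(|f|,h)$, put $x \to y$ for each pair with $h(x)<h(y)$. If $(x,y)$ is adjacent
  to $(x',y')$, the difference of the values of $h$ at corresponding points of the disjoint edges
  $xx'$ and $yy'$ never vanishes, so it keeps its sign. Thus we have a tournament, and it has no
  cyclic triples.

  Conversely, a tournament without cyclic triples orders the preimage of each vertex linearly. Choose
  $h$ increasing on these preimages and extend it linearly to the simplices. Two distinct points with
  the same image can be written in barycentric coordinates as $\sum t_j x_j$ and $\sum t_j y_j$, where
  $t_j>0$ and $f(x_j)=f(y_j)$. We have $x_j \neq y_j$ for at least one $j$, and the pairs $(x_j,y_j)$
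  with $x_j \neq y_j$ are mutually adjacent. Hence the non-zero terms of $\sum t_j (h(y_j)-h(x_j))$ have
  one sign, and the sum is not zero. So $(|f|,h)$ is injective on the compact space $|K|$.
\end{proof}

\section{Maps to a segment}

\begin{theorem}\label{thm:main}
  Let $f \from G \to J$ be a non-degenerate simplicial map from a finite graph to a path graph. Then
  $|f|$ lifts to an embedding if and only if $f$ has no 2-obstructors.
\end{theorem}

We label the vertices of $J$ by consecutive integers and call $f(x)$ the \emph{level} of a vertex $x$
or of a pair $(x,y)$. Each step of a walk in $G$ or in $G^{(2)}_f$ changes the level by one.

We need three short lemmas. In the first and the third, an arbitrary tournament is fixed.

\begin{lemma}\label{lem:step}
  Let $(x,y,z)$ be cyclic, and let $x',y',z'$ be neighbours of $x,y,z$, respectively, lying on one
  level. If $x' \neq y'$, then $(x',y',z')$ is cyclic.
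\end{lemma}

\begin{proof}
  We have $x' \to y'$. If $z'=x'$ or $z'=y'$, then $(y',x')$ is adjacent to $(y,z)$ or to $(z,x)$,
  respectively, which forces $y' \to x'$. So $x',y',z'$ are distinct, and they inherit all three
  arrows.
\end{proof}

A walk in $G$ or in $G^{(2)}_f$ is an \emph{ascent} from $i$ to $t$ if it starts on level $i$, ends on
level $t$, and has all its levels in $[i,t]$. The second lemma is the classical mountain climbing
lemma. We include the usual parity proof (cf.~\cite{gpy}).

\begin{lemma}\label{lem:climb}
  Any two ascents $p_0,\dots,p_m$ and $q_0,\dots,q_n$ from $i$ to $t$ can be synchronised: there is a
  sequence of positions $(j,k)$ leading from $(0,0)$ to $(m,n)$ such that each step changes both $j$
  and $k$ by $\pm 1$, and $p_j$ and $q_k$ are always on the same level.
\end{lemma}

\begin{proof}
  Let $\alpha_j$ and $\beta_k$ be the levels of $p_j$ and $q_k$, and put
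  $\alpha_{-1}=\beta_{-1}=i-1$ and $\alpha_{m+1}=\beta_{n+1}=t+1$. Form a graph on the positions
  $(j,k)$ with $\alpha_j=\beta_k$, joining two positions when both coordinates differ by one. The
  corners $(-1,-1)$ and $(m+1,n+1)$ have degree one. At any other position, if $u$ of the two numbers
  $\alpha_{j\pm1}$ and $v$ of the two numbers $\beta_{k\pm1}$ exceed $\alpha_j$, the degree is
  $uv+(2-u)(2-v)$, which is even. Every component has an even number of vertices of odd degree, so a
  path joins the two corners. Deleting its ends gives the required sequence.
\end{proof}

\begin{definition}[reach]
  The \emph{reach} $r(x)$ of a vertex $x$ is the highest level attained by the walks in $G$ that start
  at $x$ and never go below the level of $x$.
\end{definition}

We write $(x,y) \sim (x',y')$ if the two pairs lie on one level and are joined by a walk in
$G^{(2)}_f$ that never goes below it. This is an equivalence relation, and it implies $r(x)=r(x')$ and
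$r(y)=r(y')$.

\begin{lemma}\label{lem:triangle}
  Let $(x,y,z)$ be cyclic, with $r(z) \geq \min\{r(x),r(y)\}$. If $(x,y) \sim (x',y')$, then
  $(x',y',z)$ is cyclic and $(y,z) \sim (y',z)$.
\end{lemma}

\begin{proof}
  Let $i=f(x)$. Take a walk from $(x,y)$ to $(x',y')$ that never goes below $i$, and let $p$ be a
  highest pair on it, of level $t$. Cutting the walk at $p$ gives two ascents ending at $p$, one from
  $(x,y)$ and one from $(x',y')$. Since $t \leq \min\{r(x),r(y)\} \leq r(z)$, there is also an ascent
  in $G$ from $z$ to some vertex $w$ of level $t$.

  Synchronise the ascent from $z$ with each of the other two by Lemma~\ref{lem:climb}. We get two
  sequences of triples ending at $(p,w)$, and hence one sequence from $(x,y,z)$ to $(x',y',z)$. At each
  step all three vertices move to neighbours on a common level, which is at least $i$, and the first
  two stay distinct. By Lemma~\ref{lem:step}, every triple in the sequence is cyclic. In particular
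  the last two vertices also stay distinct, so $(y,z) \sim (y',z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:tournaments}, it suffices to show that if a tournament exists, then one without
  cyclic triples exists.

  List the vertices of $G$ by increasing level and, within a level, by decreasing reach, breaking ties
  arbitrarily. We show by induction on $k$ that some tournament has no cyclic triple among the first
  $k$ vertices. For $k=0$ any tournament will do. Given such a tournament, let $c$ be the next vertex
  and let $i$ be its level. Call the first $k$ vertices \emph{old}, and likewise the pairs and triples
  formed by them. Everything below level $i$ is old, and nothing above it is.

  The arrows order the old vertices of level $i$ linearly. Split this order into three consecutive,
  possibly empty, intervals $A$, $M$, $B$ so that
  \begin{equation}\label{eq:split}
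    x \to c \ \text{ for all } x \in A, \qquad c \to x \ \text{ for all } x \in B;
  \end{equation}
  for instance, $A=B=\varnothing$ is allowed. Among all tournaments without old cyclic triples and all
  such splittings, choose those with the fewest vertices in $M$. If $M$ is empty, then $c$ fits into
  the linear order between $A$ and $B$, and the induction step is complete.

  Suppose that $M$ is not empty, and let $a$ be its first vertex and $b$ its last. By minimality,
  $c \to a$ and $b \to c$. Hence $a \neq b$, and $(a,b,c)$ is cyclic. Since $r(a), r(b) \geq r(c)$,
  Lemma~\ref{lem:triangle} applies to both $(b,c,a)$ and $(c,a,b)$.

  \smallskip
  \emph{Step 1: the component of $(b,c)$ or the component of $(c,a)$ contains no old pair.}
  Suppose that both contain one. Follow a walk from $(b,c)$ until it first meets an old pair. Before
  that moment it does not go below level $i$. If this old pair were on level $i$, then by
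  Lemma~\ref{lem:triangle} it would form an old cyclic triple with $a$. So it is on level $i-1$, and
  the preceding pair $(b',c')$ is on level $i$. The same reasoning applies to $(c,a)$, with $b$ as the
  third vertex. Thus
  \[
    (b,c) \sim (b',c'), \qquad (c,a) \sim (c'',a''),
  \]
  where each of $(b',c')$ and $(c'',a'')$ is adjacent to a pair on level $i-1$.

  By Lemma~\ref{lem:triangle}, the triple $(b',c',a)$ is cyclic and
  $(c',a) \sim (c,a) \sim (c'',a'')$. Since $r(b')=r(b) \geq r(c)=r(c')$, the same lemma applies to
  $(c',a,b')$ and shows that $(c'',a'',b')$ is cyclic. These three vertices have neighbours on level
  $i-1$, and those of $c''$ and $a''$ can be chosen distinct. Lemma~\ref{lem:step} now gives a cyclic
  triple on level $i-1$. It is old, which is a contradiction.

  \smallskip
  \emph{Step 2: reversing that component makes $M$ smaller.}
  The two cases are symmetric, since reversing all arrows exchanges $a$ with $b$ and $A$ with $B$. So
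  assume that the component $C$ of $(b,c)$ contains no old pair. Then $C$ has no pair below level $i$.

  Let $x$ be an old vertex such that $(x,c)$ or $(c,x)$ lies in $C$. By Lemma~\ref{lem:triangle}, this
  pair forms a cyclic triple with $a$. As $c \to a$, we must have $a \to x \to c$. The first of these
  arrows excludes $x \in A$, and the second excludes $x \in B$.

  Therefore reversing $C$ preserves~\eqref{eq:split}, as well as all arrows between old vertices. After
  the reversal we have $c \to b$, so $b$ can be moved from $M$ to $B$. This contradicts the minimality
  of $M$.
\end{proof}

The following example shows why the vertices of a level are sorted by reach.

\begin{example}
  Take vertices $b_0,c_0$ on level $0$, vertices $a,b,c,d$ on level $1$, and vertices $a_2,c_2$ on
  level $2$, with the edges $b_0b$, $c_0c$, $aa_2$, $cc_2$ and $dc_2$. If $c$ were the last vertex of
  its level, we could arrive at it with $b_0 \to c_0$ and with the linear order $d \to a \to b$. The
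  arrow $b_0 \to c_0$ forces $b \to c$, and the walk $(d,a)$, $(c_2,a_2)$, $(c,a)$ forces $c \to a$. So
  the cyclic triple $(a,b,c)$ could not be removed without changing an arrow between old vertices. In
  our list the last vertex of level $1$ is $b$, whose reach is the smallest.
\end{example}

\begin{remark}
  If $G$ has $n$ vertices and $m$ edges, the proof finds a lifting or a 2-obstructor in $O(n^2+m^2)$
  operations. Within this bound we can compute the reaches and the components of $G^{(2)}_f$, and
  record for each component the first $k$ at which it contains an old pair. A tournament is stored as
  one bit for each set $\{C,\tau C\}$. To insert $c$, start with $A=B=\varnothing$ and repeat the
  following until $M$ is empty. If $a \to c$, move $a$ to $A$. Otherwise, if $c \to b$, move $b$ to
  $B$. Otherwise, reverse the component provided by Step~1. Each reversal is followed by a move, so an
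  insertion takes $O(n)$ operations.

  In the language of graph drawing, this is a simple quadratic algorithm for embedding proper level
  planar graphs. Fink, Pfretzschner, Rutter and Stumpf~\cite{fprs} pointed out the lack of a correct
  simple algorithm for this task.
\end{remark}

\end{document}
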